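\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\vd}{\vec d}

\title[Linked apartments and weakly convex cores]{Positive flags in a building:\\ linked apartments and weakly convex cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Martone described how the apartments of a positive configuration of flags intersect in the building of $\mathrm{PGL}_d$, when the corresponding chords do not cross. We extend this description to every $\Theta$-positive structure. We then treat crossing chords for split simple groups: their apartments always meet in rank two, and can be disjoint in every higher rank. As an application, every limit of Hitchin representations of a closed surface group in rank two acts cocompactly on a weakly convex subset of the building. In every higher rank, some limits admit no equivariant weakly convex surface.

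\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two, let $\Gamma=\pi_1(S)$, and let $\partial$ be the boundary circle of the universal cover $\widetilde S\cong\Hyp$. A point of Thurston's boundary of Teichm\"uller space gives an action of $\Gamma$ on an $\R$-tree. The minimal subtree is covered by the translates of a compact set. It also remembers that $\widetilde S$ is a plane, because axes with linked endpoints intersect.

For a split simple Lie group $G$, Teichm\"uller space is replaced by the Hitchin component. The boundary points of Parreau's compactification \cite{Par2} come from actions of $\Gamma$ on a Euclidean building $\B$, the asymptotic cone of the symmetric space of $G$. In higher rank, convex subsets are too rigid to replace the minimal subtree, and Parreau \cite{Par4} proposed a more flexible notion. A \emph{weak geodesic} is a path along which the vector valued distance is additive. A set is \emph{weakly convex} if any two of its points are joined by a weak geodesic inside it. An invariant weakly convex set determines the vector valued length spectrum.

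Hitchin representations have positive limit curves \cite{FG,Lab}, and this singles out a family of apartments of $\B$ indexed by the chords of $\partial$. For $G=\mathrm{PGL}_d(\R)$, Martone \cite{Mar} computed the intersection of two such apartments with a common flag, and proved a monotonicity property for unlinked chords. Triples of flags for $d=3$ had been analyzed by Parreau \cite{Par3}. In this paper we extend these results to all groups with a positive structure, decide what happens for linked chords in split groups, and deduce global statements about the limiting actions.

We fix an ultrafilter and a scaling sequence, and write $v$ for the resulting valuation on sequences (see \S\ref{sec:cone}). A \emph{flag} will mean a sequence of real flags, and a tuple of flags is \emph{positive} if almost all of its terms are. For two flags $E,F$, let $\A(E,F)\subset\B$ be the parallel set of their ultralimits if these are opposite, and the empty set otherwise. For complete flags of a split group, this parallel set is an apartment.

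Suppose that $G$ has a $\Theta$-positive structure in the sense of Guichard and Wienhard \cite{GW}. A positive triple has the normal form $(P^+,P^-,uP^-)$, with $u$ unipotent. Let $\chi_\theta(u)$, $\theta\in\Theta$, be the components of $u$ in the abelianization of the unipotent radical of $P^+$. Let $v_x$ be the valuation measured with the norm attached to a point $x\in\B$.

\begin{thm}\label{thm:unlinked}
Let $G$ have a $\Theta$-positive structure.
\begin{enumerate}
\item For a positive triple in normal form,
\[
\A(P^+,P^-)\cap\A(P^+,uP^-)=\{x\in\A(P^+,P^-)\colon v_x(\chi_\theta(u))\geq0\text{ for all }\theta\in\Theta\}.
\]
For complete flags of a split group, this is the set $\{\alpha_i(x)\geq-v(\chi_i(u))\}$, where the $\alpha_i$ are the simple roots.
\item Let $(F_1,\dots,F_t)$ be positive, and set $\A_{ij}=\A(F_i,F_j)$. If $i_1\leq i_2\leq i_3<j_3\leq j_2\leq j_1$, then
\[
\A_{i_1j_1}\cap\A_{i_3j_3}\subset\A_{i_2j_2}.
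\]
Moreover, if $\A_{i_1j_1}$ and $\A_{i_3j_3}$ are non-empty, then so is $\A_{i_2j_2}$.
\end{enumerate}
\end{thm}

For $\mathrm{PGL}_d$, the number $\chi_i(u)$ is the entry $u_{i,i+1}$, which is computed from triple ratios in \cite{Mar}. Thus Theorem \ref{thm:unlinked} extends \cite[Theorems 1.1 and 1.3]{Mar}, and it does not require the ultralimit to be positive. It determines the intersection for any two unlinked chords, since $\A_{14}\cap\A_{23}=(\A_{13}\cap\A_{14})\cap(\A_{31}\cap\A_{32})$.

Linked chords behave differently. In the remaining statements $G$ is split and simple, and flags are complete. A tuple is \emph{nondegenerate} if the ultralimits of its flags are pairwise opposite.

\begin{thm}\label{thm:linked}
If $G$ has rank two, then $\A_{13}\cap\A_{24}\neq\emptyset$ for every nondegenerate positive quadruple. If $G$ has rank at least three, then there is a nondegenerate positive quadruple with $\A_{13}\cap\A_{24}=\emptyset$.
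\end{thm}

A \emph{limit of Hitchin representations} is a sequence $\rho=(\rho_n)$ of Hitchin representations such that $v(\rho(\gamma))>-\infty$ for all $\gamma\in\Gamma$. It defines an action of $\Gamma$ on $\B$, and every point of Parreau's boundary arises in this way for some scaling sequence. The limit curves of the $\rho_n$ give a flag $\xi(a)$ for each $a\in\partial$.

\begin{definition}
A \emph{core} of $\rho$ is a non-empty $\Gamma$-invariant weakly convex set $Y\subset\B$ with the following properties.
\begin{itemize}
\item[(C1)] $Y=\Gamma K$ for a compact set $K$.
\item[(C2)] For distinct $a,b\in\partial$, the set $Y$ is the union of two relatively closed subsets $Y_{ab}$ and $Y_{ba}$ whose intersection lies in $\A(\xi(a),\xi(b))$. If $y\in Y$ and $\gamma_k\in\Gamma$ tends to a point of the open arc $(a,b)$, then $\gamma_ky\in Y_{ab}$ for large $k$.
\end{itemize}
A \emph{weakly convex surface} is a continuous equivariant map $f\colon\widetilde S\to\B$ such that any two points of $\widetilde S$ are joined by a path that $f$ sends to a weak geodesic.
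\end{definition}

\begin{thm}\label{thm:core}
If $G$ has type $A_2$, $B_2$ or $G_2$, then every limit of Hitchin representations has a core $Y=\Gamma K$, with $K$ contained in finitely many apartments. Moreover, every finitely generated subgroup $\Gamma'<\Gamma$ preserves a non-empty weakly convex set $\Gamma'K'\subset Y$ with $K'$ compact.
\end{thm}

\begin{thm}\label{thm:nocore}
If $G$ has rank at least three, then for every $S$ there is a limit of Hitchin representations that has no weakly convex surface, and no non-empty invariant weakly convex set satisfying \textup{(C2)}. In particular, it has no core.
\end{thm}

The closest predecessors of Theorem \ref{thm:core} concern $\mathrm{PGL}_3$. Parreau \cite{Par4} constructed cocompact weakly convex complexes for punctured surfaces, when the Fock--Goncharov parameters lie in a certain open cone. Her theorem also gives an explicit model and covers some non-positive representations, which ours does not. Loftin, Tamburelli and Wolf \cite{LTW} obtained weakly convex surfaces along rays of cubic differentials. Related objects are studied in \cite{Akh,BIPP,BP,Le,Rei}. Theorem \ref{thm:core} applies to every boundary point, including those for which the action is not proper. The rank threshold is the same as the one for unstable minimal surfaces \cite{SS}.

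We leave two questions open. We do not show that the cores in rank two can be parametrized as weakly convex surfaces. In higher rank, we do not know whether an invariant weakly convex set satisfying only (C1) always exists.

Our main tool in rank two is a cycle. We complete a positive tuple to a closed gallery at infinity, and consider the points of $\B$ in whose link this gallery is homologically non-trivial. The construction is inspired by Guirardel's core in a product of two trees \cite{Gui}. For split groups, Lemma \ref{lem:factor} is an observation of Goncharov and Shen \cite{GS}. The planar step of Lemma \ref{lem:criterion} is familiar from restricted-orientation convexity \cite{FW}.

\section{Flags and positivity}

\subsection{Positive tuples}

Let $G$ be the group of real points of a connected adjoint semisimple algebraic group with a $\Theta$-positive structure. We recall what we need from \cite{Lus,FG,GW}.

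There are opposite and conjugate parabolic subgroups $P^\pm$, whose conjugates are the real flags. Let $L=P^+\cap P^-$, with identity component $L^\circ$, and let $U$ be the unipotent radical of $P^+$. The abelianization of $U$ is a sum of $L$-submodules $\mathfrak u_\theta\subset\mathrm{Lie}(U)$, $\theta\in\Theta$. This defines homomorphisms $\chi_\theta\colon U\to\mathfrak u_\theta$. Each $\mathfrak u_\theta$ carries an $L^\circ$-invariant closed convex cone $c_\theta$ that contains no line. The sets $\exp c_\theta$ generate a semigroup $U_{\geq0}$. Its interior $U_{>0}$ is a semigroup normalized by $L^\circ$, and its elements are products of a fixed number of such generators.

A tuple $(F_1,\dots,F_t)$, $t\geq3$, is \emph{positive} if an element of $G$ sends it to the \emph{normal form}
\[
(P^+,\ P^-,\ u_1P^-,\ u_1u_2P^-,\ \dots,\ u_1\cdots u_{t-2}P^-),\qquad u_j\in U_{>0}.
\]
Its flags are pairwise opposite. Positivity is preserved by cyclic permutation, by reversal, and by passing to subtuples.

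Choose an irreducible representation $V$ in which $P^+$ is the stabilizer of a line. Each flag $E$ determines vectors $\hat E\in V$ and $\check E\in V^*$ up to scale, and $E,F$ are opposite exactly when $\langle\hat E,\check F\rangle\neq0$. By the positivity of cross ratios \cite[Theorem A]{BGLPW}, every positive quadruple satisfies
\begin{equation}\label{eq:cr}
\bigl|\langle\hat F_1,\check F_3\rangle\langle\hat F_2,\check F_4\rangle\bigr|\geq\bigl|\langle\hat F_1,\check F_4\rangle\langle\hat F_2,\check F_3\rangle\bigr|.
\end{equation}

\subsection{Split groups}\label{sec:split}

By the \emph{split case} we mean that $G$ is split and $\Theta$ consists of all the simple roots $\alpha_i$. Then $L$ is a torus, and flags are the chambers of a spherical building. Let $e_i(t)$ be the simple root subgroups, with $\chi_i(e_i(t))=t$. The chambers $gP^-$ and $ge_i(t)P^-$ share a panel, which we say has \emph{type} $i$.

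We have $U_{\geq0}U_{>0}\subset U_{>0}$. For every reduced word $(i_1,\dots,i_l)$ of the longest element of the Weyl group, each $u\in U_{>0}$ factors as
\begin{equation}\label{eq:word}
u=e_{i_1}(t_1)\cdots e_{i_l}(t_l),\qquad t_j>0.
\end{equation}
The partial products, applied to $P^-$, form the minimal gallery of that type from $P^-$ to $uP^-$. These galleries cover the spherical apartment spanned by the two flags.

If $g(P^+,P^-)=(E,F)$, we call $\Omega=gU_{>0}P^-$ and $\Omega^*=gU_{>0}^{-1}P^-$ \emph{complementary sides} of $(E,F)$. Their roles are symmetric, as one sees using the element of $L$ on which every $\alpha_i$ equals $-1$. For $D^*\in\Omega^*$, the side $\Omega$ consists of the flags $D$ such that $(E,D^*,F,D)$ is positive. So the notion is also symmetric in $E$ and $F$. Two flags of a positive tuple divide the others into two groups, which lie in complementary sides. If one group is empty, inserting any flag of the corresponding side gives a positive tuple. These facts are read off the normal form.

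\section{The building $\B$}

\subsection{Asymptotic cones}\label{sec:cone}

Fix a non-principal ultrafilter $\omega$ and a sequence $\lambda_n\to\infty$. Let $\K$ be the ordered field of real sequences modulo equality $\omega$-almost everywhere. For a number, vector or matrix $X=(X_n)$ over $\K$, set
\[
v(X)=-\lim_\omega\lambda_n^{-1}\log\|X_n\|\in[-\infty,+\infty].
\]
We call $X$ \emph{moderate} if $v(X)>-\infty$, and \emph{integral} if $v(X)\geq0$. From now on, flags and group elements are taken over $\K$ unless we call them real. Positivity and sides are defined termwise, and $U_{\geq0}$ denotes the finite products of generators over $\K$.

The asymptotic cone $\B$ is the quotient of the group of moderate elements of $G$ by the subgroup of integral ones. We denote its base point by $o$. It is a Euclidean building. We refer to \cite{KL,Par1,Par2} for the standard facts in this section.

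For $x=go$, let $E_x$ be the reduction of the flag $g^{-1}E$ to the residue field $\{v\geq0\}/\{v>0\}$, and let $v_x(X)=v(g^{-1}X)$. The set $\A(E,F)$ consists of the points $x$ such that $E_x$ and $F_x$ are opposite. Equivalently, it is the zero set of the function
\[
\varphi_{EF}(x)=v(\langle\hat E,\check F\rangle)-v_x(\hat E)-v_x(\check F)\in[0,\infty],
\]
where $\hat E$ and $\check F$ have norm one. It is non-empty exactly when $\varphi_{EF}$ is finite. The map $u\mapsto uP^-$ is an algebraic isomorphism from $U$ onto the set of flags opposite to $P^+$. Hence
\begin{equation}\label{eq:cell}
o\in\A(P^+,uP^-)\iff u\text{ is integral},\qquad \A(P^+,uP^-)\neq\emptyset\iff u\text{ is moderate}.
\end{equation}

Suppose that $x\in\A(E,F)$ and $h(E,F)=(P^+,P^-)$. Then there is $\ell\in L^\circ$ such that $\ell h$ is moderate and sends $x$ to $o$. Indeed, a maximal compact subgroup is transitive on real flags, so by \eqref{eq:cell} some moderate element sends $(x,E,F)$ to $(o,P^+,P^-)$. It differs from $h$ by an element of $L$, and the compact subgroup meets every component of $L$. Since $L^\circ$ preserves the cones $c_\theta$, applying $\ell$ does not affect positivity of parameters. We call this \emph{normalizing at $x$}. In particular, $\A(P^+,P^-)$ is the orbit of $o$ under the moderate elements of $L^\circ$.

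\subsection{Apartments and sectors}

For the rest of this section we are in the split case. We identify $\A(P^+,P^-)$ with the Cartan subspace $\mathfrak a$ by $\alpha_i(\ell o)=-v(\alpha_i(\ell))$. Let $Q(x,E)$ be the closed Weyl sector from $x$ to the ultralimit of $E$. Its germ is $E_x$, viewed as a chamber of the link of $x$. If $x\in\A(D,E)$, then $Q(x,D)$ and $Q(x,E)$ are opposite sectors of this apartment. Therefore
\begin{equation}\label{eq:flip}
x\in\A(D,E)\text{ and }y\in Q(x,D)\ \Longrightarrow\ x\in Q(y,E).
\end{equation}

\begin{lem}\label{lem:cover}
For any $y\in\B$, an apartment $\A$ is covered by the finitely many sectors $Q(y,E)$, where $E$ is a chamber at infinity of $\A$.
\end{lem}
\begin{proof}
Given $x\in\A$, choose $D$ with $y\in Q(x,D)$. The link of $x$ in $\A$ contains a chamber $E_x$ opposite to $D_x$. Apply \eqref{eq:flip}.
\end{proof}

\subsection{Weak convexity}

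Let $\vd$ be the vector valued distance, and let
\[
I(x,y)=\{z\colon\vd(x,z)+\vd(z,y)=\vd(x,y)\}.
\]
Suppose that $x,y$ lie in an apartment, and that $y-x$ lies in a closed Weyl chamber $\mathfrak C$. Then $I(x,y)$ is the subset $(x+\mathfrak C)\cap(y-\mathfrak C)$ of that apartment. The weak geodesics from $x$ to $y$ are the paths in that apartment along which every root is monotone, not necessarily strictly; see \cite{KLP,Par4}.

For $\tau\in[0,1]^{\mathrm{rank}\,G}$, let $m_\tau(x,y)$ be the point $z\in I(x,y)$ with $\alpha_i(\vd(x,z))=\tau_i\,\alpha_i(\vd(x,y))$ for all $i$.

\begin{lem}\label{lem:lip}
The maps $m_\tau\colon\B\times\B\to\B$ are uniformly Lipschitz. The closure of a weakly convex set is weakly convex.
\end{lem}
\begin{proof}
In an apartment, $m_\tau(x,y)-x$ is a continuous function of $y-x$, and it is linear of bounded norm on each chamber. By Lemma \ref{lem:cover}, a segment $[y,y']$ is covered by finitely many apartments containing $x$. This gives the Lipschitz bound in $y$, and the bound in $x$ is symmetric.

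Up to parametrization, weak geodesics are the paths $s\mapsto m_{\tau(s)}(x,y)$, where $\tau(s)$ is a coordinatewise monotone path from $(0,\dots,0)$ to $(1,\dots,1)$, parametrized by the sum of its coordinates. These paths $\tau$ form a compact set, and the second claim follows.
\end{proof}

Now let the rank be two. A segment is \emph{singular} if some root is constant along it, and in that case $I(x,y)=[x,y]$. A set is \emph{s-convex} if it contains every singular segment whose endpoints it contains.

\begin{lem}\label{lem:criterion}
Let $Y$ be s-convex. If $x$ and $y$ are joined by a finite concatenation of weak geodesics in $Y$, then they are joined by a single weak geodesic in $Y$.
\end{lem}
\begin{proof}
An apartment meets a weak geodesic in a closed subpath. By Lemma \ref{lem:cover}, we may therefore subdivide so that each piece lies in an apartment containing $x$. By induction, it suffices to treat a weak geodesic from $x$ to $y'$ followed by one such piece. The apartment of that piece contains $I(x,y')$, so it contains the whole path.

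Each root $\alpha$ is piecewise monotone along the path. Suppose that $\alpha$ increases on $[s_0,s_1]$ and decreases on $[s_1,s_2]$. Choose parameters $s\in[s_0,s_1]$ and $s'\in[s_1,s_2]$ at which $\alpha$ has the same value, with $s=s_0$ or $s'=s_2$. Replace the subpath on $[s,s']$ by a segment. This segment is singular, so it lies in $Y$, and $\alpha$ is now monotone on $[s_0,s_2]$. Roots that were monotone, or piecewise monotone, remain so. Treating the roots one at a time, we make all of them monotone in finitely many steps.
\end{proof}

\section{Positivity in $\B$}

\subsection{Unlinked chords}

\begin{lem}\label{lem:factor}
Let $u=\exp X_1\cdots\exp X_l$, with $X_j\in c_{\theta_j}$. Then
\[
v(\chi_\theta(u))=\min\{v(X_j)\colon\theta_j=\theta\}.
\]
Consequently, $u$ is integral if and only if all $\chi_\theta(u)$ are, if and only if all $X_j$ are. The same holds with ``moderate'' in place of ``integral''.
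\end{lem}
\begin{proof}
The vector $\chi_\theta(u)$ is the sum of the $X_j$ with $\theta_j=\theta$. Since $c_\theta$ contains no line, the norm on $c_\theta$ is comparable to a real linear form. This gives the formula. The rest follows because $\chi_\theta$ and $\exp$ are polynomial maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unlinked}]
(1) Write $x=\ell o$, with $\ell\in L^\circ$ moderate. By \eqref{eq:cell}, $x\in\A(P^+,uP^-)$ if and only if $\ell^{-1}u\ell$ is integral. By Lemma \ref{lem:factor}, this means that $v_x(\chi_\theta(u))\geq0$ for all $\theta$.

(2) Consider first a positive quadruple, and let $x\in\A_{12}\cap\A_{14}$. Normalize at $x$, so that the quadruple is $(P^+,P^-,u_1P^-,u_1u_2P^-)$. Then $u_1u_2$ is integral, so $u_1$ is integral by Lemma \ref{lem:factor}. Thus
\begin{equation}\label{eq:fanmono}
\A_{12}\cap\A_{14}\subset\A_{13}.
\end{equation}
Next, \eqref{eq:cr} gives $\varphi_{F_1F_3}+\varphi_{F_2F_4}\leq\varphi_{F_1F_4}+\varphi_{F_2F_3}$. Hence
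\begin{equation}\label{eq:swap}
\A_{14}\cap\A_{23}\subset\A_{13}\cap\A_{24}.
\end{equation}
Now let $x\in\A_{i_1j_1}\cap\A_{i_3j_3}$. Then $x\in\A_{i_1j_3}\cap\A_{i_3j_1}$, by \eqref{eq:swap} if the four indices are distinct and trivially otherwise. Applying \eqref{eq:fanmono} at $F_{i_1}$ and at $F_{i_3}$ gives $x\in\A_{i_1j_2}\cap\A_{i_3j_2}$. Applying it at $F_{j_2}$ gives $x\in\A_{i_2j_2}$.

The statement about non-emptiness has the same proof, with ``moderate'' for ``integral'' and $\varphi<\infty$ for $\varphi=0$.
\end{proof}

\subsection{Half-spaces}

From here on we are in the split case.

\begin{lem}\label{lem:generic}
Suppose that $(D,E,F)$ is positive and that $\A=\A(E,F)$ is non-empty.
\begin{enumerate}
\item If $y\in\A(D,E)\cap\A(D,F)$, then $y\in Q(z,D)$ for every $z\in\A$.
\item Suppose that $(D',E,F)$ is also positive, and that the four flags are nondegenerate. Then any two bounded neighborhoods of $\A$ and $\A(D,D')$ have bounded intersection.
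\end{enumerate}
\end{lem}
\begin{proof}
Let $E'$ be a chamber of the spherical apartment spanned by $E$ and $F$. In the normal form $(D,E,F)=(P^+,P^-,uP^-)$, it is given by a partial product of a factorization \eqref{eq:word}. Lemma \ref{lem:factor} therefore gives
\begin{equation}\label{eq:allchambers}
\A(D,E)\cap\A(D,F)\subset\A(D,E').
\end{equation}

(1) By Lemma \ref{lem:cover}, $z\in Q(y,E')$ for some such $E'$. Apply \eqref{eq:allchambers} and \eqref{eq:flip}.

(2) Otherwise the two apartments have a common point at infinity $\zeta$, which lies in the ultralimit of some $E'$. The left side of \eqref{eq:allchambers} is non-empty by Theorem \ref{thm:unlinked}(1), so the ultralimits of $D$ and $E'$ are opposite. In the boundary of $\A(D,D')$, the only faces opposite to faces of $D$ are those of $D'$. So $\zeta$ lies in the ultralimit of $D'$, and by symmetry in that of $D$. But opposite chambers are disjoint.
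\end{proof}

Suppose that $\A(E,F)\neq\emptyset$, and let $\Omega$ be a side of $(E,F)$. The associated \emph{half-space} is
\[
H(\Omega)=\text{the closure of }\bigcup_{D\in\Omega}\bigl(\A(D,E)\cap\A(D,F)\bigr).
\]

\begin{lem}\label{lem:half}
If $u\in U_{\geq0}$, then $\A(P^+,uP^-)\subset H(U_{>0}P^-)$. In particular, $\A(E,F)\subset H(\Omega)$ for every side $\Omega$ of $(E,F)$.
\end{lem}
\begin{proof}
A point of $\A(P^+,uP^-)$ has the form $y=u\ell o$, with $u$ and $\ell\in L^\circ$ moderate. Fix a real element $u_0\in U_{>0}$, and set $D'=u\ell u_0P^-$ and $D=u\ell u_0^2P^-$. The quadruple $(P^+,P^-,D',D)$ is positive. The element $(u\ell)^{-1}$ sends $y$ to $o$, and sends $P^+,D',D$ to pairwise opposite real flags. So $y\in\A(D,P^+)\cap\A(D,D')$. By Theorem \ref{thm:unlinked}(2), $y\in\A(D,P^-)$.
\end{proof}

\section{Intersections of linked apartments}

\subsection{Circuits and fans}\label{sec:fans}

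Until \S\ref{sec:higher}, the rank is two. Spherical buildings are then graphs whose edges are the chambers, and two opposite chambers are joined by exactly two minimal galleries. We will use that the edges not opposite to a given chamber form a tree.

A \emph{circuit} of a positive tuple is a closed gallery $\sigma$ obtained by joining each flag to the next, cyclically, by one of the two minimal galleries. Let $E_j$ be its chambers, and let $i_j\in\{1,2\}$ be the type of the \emph{step} $j$, which goes from $E_{j-1}$ to $E_j$. Orient each edge from its panel of type $1$ to its panel of type $2$. The image of $\sigma$ in the link of $x\in\B$ is a closed path, whose homology class is the cycle
\[
[\sigma]_x=\sum_j(i_{j+1}-i_j)\,(E_j)_x.
\]
The \emph{support} of $\sigma$ is $\N(\sigma)=\{x\in\B\colon[\sigma]_x\neq0\}$.

Choose a flag of the tuple, and number the tuple so that it is $F_1$. The chambers of $\sigma$ opposite to $F_1$ are $E_0=F_2,E_1,\dots,E_m=F_t$. Set $\A_j=\A(F_1,E_j)$. The \emph{fan at $F_1$} is $\A_0\cup\dots\cup\A_m$.

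Suppose that some $\A_k$ is non-empty, and normalize at one of its points. By \eqref{eq:word},
\[
F_1=P^+,\qquad E_j=g_jP^-,\qquad g_k=1,\qquad g_j=g_{j-1}e_{i_j}(t_j)\ \text{ with }t_j>0.
\]
Set $\kappa_j=-v(t_j)$ for $1\leq j\leq m$, and $\kappa_0=\kappa_{m+1}=+\infty$. By Lemma \ref{lem:factor}, the indices with $\A_j\neq\emptyset$ form an interval. For these, $g_j$ identifies $\A_j$ with $\mathfrak a$. The identifications agree on overlaps, so $\alpha_1$ and $\alpha_2$ are functions on the fan. In either apartment,
\[
\A_{j-1}\cap\A_j=\{\alpha_{i_j}\geq\kappa_j\}.
\]
For $x$ in the fan, the indices $j$ with $x\in\A_j$ form an interval $[p,q]$, again by Lemma \ref{lem:factor}. We call a step $j\in[p,q+1]$ \emph{active} at $x$ if $\alpha_{i_j}(x)\leq\kappa_j$. The steps $p$ and $q+1$ are always active, with strict inequality.

\begin{lem}\label{lem:support}
\begin{enumerate}
\item The support $\N(\sigma)$ is contained in every fan of $\sigma$. It is also contained in the union of the sectors $Q(o,E)$, where $E$ ranges over the chambers of $\sigma$.
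\item A point of a fan lies in $\N(\sigma)$ if and only if it has active steps of both types.
\item Suppose that all active steps at $x\in\A_j$ have type $2$. Then the same holds at all nearby points of $\A_j$, and at $x+\mathbf w\in\A_j$ whenever $\alpha_1(\mathbf w)\geq0\geq\alpha_2(\mathbf w)$. The symmetric statement holds for type $1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x\in\N(\sigma)$, and let $D$ be any flag. A non-zero cycle is not carried by a tree, so $x\in\A(D,E)$ for some chamber $E$ of $\sigma$. Taking $D$ in the tuple gives the first claim. Taking $D$ with $o\in Q(x,D)$ gives the second, by \eqref{eq:flip}.

(2) Normalize at $x$. For $p<j\leq q$ we have $v(t_j)\geq0$, with equality exactly for the active steps. By Lemma \ref{lem:factor}, two of the chambers $E_p,\dots,E_q$ have the same reduction if and only if there is no active step between them. Their reductions are the only ones opposite to $(F_1)_x$. By telescoping, the coefficient of each in $[\sigma]_x$ is the difference of the types of two consecutive active steps. The remaining edges lie in a tree, so $[\sigma]_x=0$ exactly when all these differences vanish.

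(3) The steps $p$ and $q+1$ have type $2$, so $\alpha_2(x)<\min(\kappa_p,\kappa_{q+1})$. Also $\alpha_1(x)>\kappa_h$ for every step $h$ of type $1$ between them. These strict inequalities persist at the points in question. They force the interval of indices to stay inside $[p,q]$, and the steps of type $1$ to stay inactive.
\end{proof}

\subsection{Linked apartments in rank two}

\begin{proof}[Proof of Theorem \ref{thm:linked} in rank two]
Consider a circuit $\sigma$ of $(F_1,F_2,F_3,F_4)$ and its fan at $F_1$. Let $E_k=F_3$, so that $\A_k=\A_{13}$. The two minimal galleries between opposite chambers end with steps of different types. So we can choose the galleries from $F_1$ to $F_2$ and from $F_2$ to $F_3$ in such a way that
\[
i_0\neq i_{m+1}\qquad\text{and}\qquad i_k\neq i_{k+1}.
\]
The numbers $\kappa_1,\dots,\kappa_m$ are finite. Indeed, the $t_j$ are moderate because $\A_0$ and $\A_m$ are non-empty. If $v(t_j)$ were $+\infty$, two opposite ultralimits would be joined by a gallery that is too short.

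Let $N=\N(\sigma)\cap\A_{13}$. A point of $\A_{13}$ with both $\alpha_i$ very large has active steps $0$ and $m+1$. So it lies in $N$, and it also lies in $\A_{12}$. A point with both $\alpha_i$ very negative has active steps $k$ and $k+1$. So it lies in $N$, and it lies in $\A_{23}$ because $\A_{13}$ and $\A_{23}$ share a sector towards $F_3$.

By Lemma \ref{lem:support}, $\A_{13}\setminus N$ is the disjoint union of open sets $W_1$ and $W_2$, where all active steps on $W_i$ have type $i$. Steps of both types occur between $F_2$ and $F_3$, and between $F_3$ and $F_4$. Hence, for large $M$, the set $W_2$ contains $\{\alpha_1>M,\ \alpha_2<-M\}$, and $W_1$ contains the opposite quadrant. By Lemma \ref{lem:support}(3), they meet each line $\alpha_1+\alpha_2=s$ in two disjoint open rays pointing in opposite directions. Thus $N$ meets this line in a non-empty compact interval, and these intervals are bounded locally uniformly in $s$. Since $N$ is closed, it follows that $N$ is connected.

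By Lemma \ref{lem:support}(1), $N$ lies in the fan at $F_2$. Cutting this fan at $F_4$ writes it as the union of two closed sets, one containing $\A_{23}$ and the other containing $\A_{12}$. Their intersection is $\A_{24}$, because the apartments of a fan through a given point form an interval. The connected set $N$ meets both closed sets, so it meets $\A_{24}$.
\end{proof}

\begin{prop}\label{prop:cross}
Let $\Omega,\Omega^*$ be complementary sides of $(E,F)$, with $\A(E,F)\neq\emptyset$. If $x\in H(\Omega^*)$ and $y\in H(\Omega)$, then $I(x,y)$ meets $\A(E,F)$. In particular, $H(\Omega)\cap H(\Omega^*)=\A(E,F)$.
\end{prop}
\begin{proof}
The function $\vd$ is continuous, and closed bounded subsets of an apartment are compact. So we may assume that $y\in\A(D,E)\cap\A(D,F)$ and $x\in\A(D^*,E)\cap\A(D^*,F)$, with $D\in\Omega$ and $D^*\in\Omega^*$. The quadruple $(E,D^*,F,D)$ is positive. It is nondegenerate, since $y\in\A(D,D^*)$ by Theorem \ref{thm:unlinked}(2). So there is a point $z\in\A(E,F)\cap\A(D,D^*)$. By Lemma \ref{lem:generic}(1), $y$ and $x$ lie in the opposite sectors $Q(z,D)$ and $Q(z,D^*)$. Hence $z\in I(x,y)$. The last claim follows from the case $x=y$ and Lemma \ref{lem:half}.
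\end{proof}

\begin{prop}\label{prop:sconvex}
The support of a circuit is s-convex.
\end{prop}
\begin{proof}
We first show that a fan is s-convex. Let $[x,y]$ be singular, with $x\in\A_j$ and $y\in\A_l$, $j\leq l$. We argue by induction on $l-j$. If $l-j\leq1$, the two apartments coincide or share a half-apartment, so their union is convex. Otherwise pick $j<k<l$. By Lemma \ref{lem:half}, $x$ and $y$ lie in the half-spaces of two complementary sides of $(F_1,E_k)$. By Proposition \ref{prop:cross}, the segment $[x,y]=I(x,y)$ meets $\A_k$. The induction hypothesis applies to both parts.

Now let $[x,y]$ be singular with $x,y\in\N(\sigma)$. It lies in a fan, so it is a finite union of consecutive non-trivial subsegments, each contained in some $\A_j$. Suppose that it contains a point $z\notin\N(\sigma)$. By symmetry, all active steps at $z$ have type $2$. By Lemma \ref{lem:support}(3), we may assume that $z$ is interior to a subsegment, contained in $\A_j$. The direction $\mathbf w$ of this subsegment is singular, so $\alpha_1(\mathbf w)\alpha_2(\mathbf w)\leq0$. Orient $[x,y]$ so that $\alpha_1(\mathbf w)\geq0\geq\alpha_2(\mathbf w)$.

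At the forward endpoint $z'$ of the subsegment, all active steps still have type $2$. So $z'\neq x,y$, and there is a next subsegment, contained in some $\A_l$. For small $\varepsilon>0$, the point $z'-\varepsilon\mathbf w\in\A_j$ satisfies $\alpha_{i_h}\geq\kappa_h$ for every step $h$ between $E_j$ and $E_l$. For steps of type $2$ this holds because $\alpha_2(\mathbf w)\leq0$. For steps of type $1$ it holds because the inequality is strict at $z'$. So this point lies in $\A_l$, and the next subsegment has the same direction $\mathbf w$. The argument can thus be repeated indefinitely, which is absurd.
\end{proof}

\subsection{Disjoint linked apartments in higher rank}\label{sec:higher}

\begin{proof}[Proof of Theorem \ref{thm:linked} in rank at least three]
Choose a node $j$ of the Dynkin diagram with two neighbors $i$ and $k$. The roots $\alpha_i$ and $\alpha_k$ are orthogonal. Choose $V$ so that its regular highest weight $\eta$, with coordinates $\eta_l=\langle\eta,\alpha_l^\vee\rangle>0$, satisfies
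\[
\eta_i\langle\alpha_i,\alpha_j^\vee\rangle=\eta_k\langle\alpha_k,\alpha_j^\vee\rangle.
\]
Set $\mu=s_js_i\eta$ and $\mu'=s_js_k\eta$, where $s_l$ denotes the simple reflections. Both weights are positive on $\alpha_i^\vee$ and $\alpha_k^\vee$, and
\[
\mu-\mu'=\eta_k\alpha_k-\eta_i\alpha_i\neq0.
\]
So their orbits under $W'=\langle s_i,s_k\rangle$ have the same barycenter $\nu$. Consider the real flags
\[
D=e_i(1)e_k(1)\,s_is_ks_js_i\,P^+,\qquad D^*=e_i(-1)e_k(-1)\,s_js_k\,P^-.
\]
Let $L'$ be the Levi subgroup with simple roots $\alpha_i,\alpha_k$. The vector $\hat D$ lies in an irreducible $L'$-submodule of highest weight $\mu$. It is the image of a lowest weight vector under $e_i(1)e_k(1)$, so it has non-zero components at all weights of $W'\mu$. Likewise, $\check D^*$ lies in an $L'$-submodule dual to the irreducible module of highest weight $\mu'$, and it has non-zero components at all weights of $-W'\mu'$. Since $\mu\neq\mu'$, Schur's lemma gives $\langle\hat D,\check D^*\rangle=0$.

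Over $\R$, the closure of $U_{>0}P^-$ contains $P^-$ and is stable under $e_l(t)$, $t\geq0$. It contains every $wP^-$, because $e_l(t)wP^-\to s_lwP^-$ as $t\to\infty$ when $s_lw$ is longer than $w$. So it contains $D$. Similarly, the closure of $U_{>0}^{-1}P^-$ contains $D^*$. By curve selection \cite[\S2.5]{BCR}, there is a semialgebraic family of real positive quadruples
\begin{equation}\label{eq:family}
(F_1,F_2,F_3,F_4)(\varepsilon)=(P^+,D(\varepsilon),P^-,D^*(\varepsilon)),
\end{equation}
with $D(\varepsilon)\to D$ and $D^*(\varepsilon)\to D^*$ as $\varepsilon\to0^+$.

Take $\varepsilon=e^{-\lambda_n}$. A nowhere vanishing semialgebraic function of $\varepsilon$ is comparable to a power of $\varepsilon$ near $0$. Hence the resulting quadruple is nondegenerate, and $\delta=v(\langle\hat F_2,\check F_4\rangle)$ is strictly positive. For $x\in\A_{13}=\mathfrak a$,
\[
\varphi_{F_2F_4}(x)\ \geq\ \delta+\max_{\beta\in W'\mu}(-\beta(x))+\max_{\beta\in W'\mu'}\beta(x)\ \geq\ \delta-\nu(x)+\nu(x)\ >\ 0.
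\]
So $x\notin\A_{24}$.
\end{proof}

\section{Limits of Hitchin representations}

Let $\rho=(\rho_n)$ be a limit of Hitchin representations. Each $\rho_n$ has a continuous equivariant limit curve $\xi_n$. It sends cyclically ordered tuples to positive tuples, and the attracting fixed point of $\gamma$ to the attracting flag of $\rho_n(\gamma)$ \cite{FG,Lab}. Let $\partial^\omega\supset\partial$ be the set of sequences in $\partial$ modulo $\omega$. We identify $c=(c_n)\in\partial^\omega$ with the flag $\xi(c)=(\xi_n(c_n))$. Cyclically ordered finite subsets of $\partial^\omega$ are then positive tuples.

The next lemma shows that no hypothesis of nondegeneracy is needed on $\partial$. See \cite{FTWZ} for related results over real closed fields.

\begin{lem}\label{lem:nondeg}
For distinct $a,b\in\partial$, the apartment $\A(a,b)$ is non-empty.
\end{lem}
\begin{proof}
Suppose first that $a$ and $b$ are attracting fixed points. The Hitchin representations form a union of components of $\mathrm{Hom}(\Gamma,G)$, hence a closed semialgebraic set. On this set, the reciprocal of the absolute pairing of the unit vectors attached to $a$ and $b$ is continuous and semialgebraic. It is therefore bounded by a polynomial in the images of the generators \cite[Proposition 2.6.2]{BCR}. So $\varphi_{ab}$ is finite. Attracting fixed points are dense, and the general case follows from Theorem \ref{thm:unlinked}(2).
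\end{proof}

\subsection{Cores in rank two}

In this subsection $G$ has type $A_2$, $B_2$ or $G_2$.

Let $a,b\in\partial$ and $c\in\partial^\omega$ be distinct. Normalize them to $(P^+,P^-,uP^-)$ at a point of $\A(a,b)$. If both $v(\chi_i(u))$ are finite, then $\A(a,b)\cap\A(a,c)$ is a Weyl sector, and we call its vertex the \emph{tip} $p(a,b,c)$. If $c\in\partial$, Lemma \ref{lem:nondeg} shows that the parameters in \eqref{eq:word} have finite valuation. So the tip exists, and $p(a,b,c)=p(a,c,b)$.

Let $X_0$ be the smallest s-convex set containing all tips, and let $X$ be its closure. Both sets are $\Gamma$-invariant.

\begin{lem}\label{lem:X}
The set $X$ is weakly convex.
\end{lem}
\begin{proof}
By Lemmas \ref{lem:lip} and \ref{lem:criterion}, it suffices to join any two points of $X_0$ by a finite concatenation of weak geodesics in $X_0$. The set $X_0$ is obtained from the tips by repeatedly adding singular segments, so it suffices to join any two tips.

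Fix $a,b\in\partial$ and one of the two arcs between them. Normalize at a point of $\A(a,b)$, so that $\xi_n(c)=u_n(c)P^-$ with $u_n(c)\in U_{>0}$ for $c$ in this arc. Consider the continuous path in $\mathfrak a$ with coordinates
\[
\alpha_i=\lambda_n^{-1}\log\chi_i(u_n(c)).
\]
By positivity, both coordinates increase as $c$ moves from $b$ to $a$. Their sum runs from $-\infty$ to $+\infty$, since $u_n(c)$ tends to the identity at $b$ and is unbounded near $a$. Parametrized by this sum, the paths are uniformly Lipschitz. They do not escape to infinity with $n$, because $p(a,b,c)$ exists for $c\in\partial$. So their ultralimit is a bi-infinite weak geodesic in $\A(a,b)$. It consists exactly of the tips $p(a,b,c)$ with $c\in\partial^\omega$ in the chosen arc.

Varying the arc and exchanging $a$ and $b$, we obtain four such weak geodesics in $\A(a,b)$. The function $\alpha_1+\alpha_2$ is a root, and it takes every real value on each of them. So any two of them are joined by a singular segment. Finally, $p(a,b,c)=p(a,c,b)$ connects the geodesics of the pair $\{a,b\}$ to those of the pair $\{a,c\}$.
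\end{proof}

A closed half-plane $h\subset\Hyp$ corresponds to an arc $(a,b)$ of $\partial$. The flags of this arc lie in one side $\Omega$ of the pair $(a,b)$, and we write $H(h)=H(a,b)=H(\Omega)$. Let $h^*$ be the complementary closed half-plane. We have
\begin{equation}\label{eq:nested}
h'\subset h\ \Longrightarrow\ H(h')\subset H(h).
\end{equation}
Indeed, let $h'$ correspond to $(a',b')$. A flag $D$ of the associated side can be inserted positively between $a'$ and $b'$. So $D\in\Omega$, and $\A(D,a')\cap\A(D,b')\subset\A(D,a)\cap\A(D,b)$ by Theorem \ref{thm:unlinked}(2).

\begin{lem}\label{lem:polygon}
\begin{enumerate}
\item For every half-plane $h$, we have $X\subset H(h)\cup H(h^*)$.
\item If $x,y\in H(h)$, then $I(x,y)\cap X\subset H(h)$.
\item Let $\sigma_0$ be a circuit of a cyclically ordered tuple $(a_1,\dots,a_t)$ in $\partial$, with $a_{t+1}=a_1$. Then
\[
X\subset\bigcup_{E\in\sigma_0}Q(o,E)\ \cup\ \bigcup_{i}H(a_i,a_{i+1}).
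\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\sigma$ be a circuit of a finite subset of $\partial^\omega$ containing $a,b,c$, and consider its fan at $a$. By Lemma \ref{lem:factor}, the tip $p(a,b,c)$ has active steps of both types between $b$ and $c$. So it lies in $\N(\sigma)$. Each $x\in X_0$ is obtained from finitely many tips. By Proposition \ref{prop:sconvex}, it follows that $x\in\N(\sigma)$ for every circuit $\sigma$ of every sufficiently large finite subset $\Pi\subset\partial^\omega$. The right sides in (1) and (3) are closed, so it suffices to consider such a point $x$.

(1) Take $\Pi$ to contain the endpoints $a,b$ of $h$. Then $x$ lies in the fan at $a$. By Lemma \ref{lem:half}, each apartment of this fan lies in $H(h)$ or in $H(h^*)$.

(2) By (1), it suffices to consider $z\in I(x,y)\cap H(h^*)$. Proposition \ref{prop:cross} gives points $z'\in I(x,z)$ and $z''\in I(z,y)$ in $\A(a,b)$. Then $z\in I(z',z'')\subset\A(a,b)\subset H(h)$.

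(3) Take $\Pi$ to contain all the $a_i$ and a point of each arc between them. Let $\sigma_i$ follow $\sigma$ from $a_i$ to $a_{i+1}$ and return along the minimal gallery in $\sigma_0$. It is a circuit of $\Pi\cap[a_i,a_{i+1}]$, and
\[
0\neq[\sigma]_x=[\sigma_0]_x+\sum_{i=1}^t[\sigma_i]_x.
\]
If $x\in\N(\sigma_0)$, apply Lemma \ref{lem:support}(1). Otherwise $x\in\N(\sigma_i)$ for some $i\geq1$. Then $x$ lies in the fan of $\sigma_i$ at $a_i$, which is contained in $H(a_i,a_{i+1})$ by Lemma \ref{lem:half}.
\end{proof}

For $C\subset\Hyp$, define
\[
Y(C)=X\cap\bigcap_{h\supset C}H(h),\qquad\text{and}\qquad Y=\bigcup_{C\text{ bounded}}Y(C).
\]
Each $Y(C)$ is closed and increases with $C$, and $\gamma Y(C)=Y(\gamma C)$. Fix $q_0\in\Hyp$, and write $B(q,r)$ for closed balls in $\Hyp$.

\begin{lem}\label{lem:compact}
The set $K_r=Y(B(q_0,r))$ is compact and lies in finitely many apartments. It is non-empty for large $r$.
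\end{lem}
\begin{proof}
Let $(a_1,\dots,a_t)$ span an ideal polygon containing $B(q_0,r)$, and let $\sigma_0$ be a circuit of it. By Proposition \ref{prop:cross}, $K_r\cap H(a_i,a_{i+1})\subset\A(a_i,a_{i+1})$. So Lemma \ref{lem:polygon}(3) gives
\[
K_r\subset\bigcup_{E\in\sigma_0}Q(o,E)\ \cup\ \bigcup_i\A(a_i,a_{i+1}).
\]
Thus $K_r$ is a closed subset of finitely many apartments. Each $E\in\sigma_0$ is a chamber at infinity of some $\A(a_i,a_{i+1})$. Hence $K_r$ lies in a bounded neighborhood of $\bigcup_i\A(a_i,a_{i+1})$.

Suppose that $K_r$ is unbounded. Using a polygon containing $B(q_0,r+1)$, we find a sequence in $K_r$ that tends to infinity at bounded distance from $\A(a,b)$, for some side $(a,b)$. Choose a second polygon containing $B(q_0,r)$, with no vertex in the closed arc $[a,b]$. A subsequence stays at bounded distance from the apartment of one of its sides. This contradicts Lemma \ref{lem:generic}(2). So $K_r$ is compact.

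Let $a,b,c,d\in\partial$ be cyclically ordered. The tips $p(a,b,c)\in H(d,b)$ and $p(c,b,a)\in H(b,d)$ lie in $\A(a,c)$. A weak geodesic in $X$ between them stays in $\A(a,c)$. By Lemma \ref{lem:polygon}(1) and Proposition \ref{prop:cross}, it meets $\A(b,d)$ at a point $z$. For large $r$, the arc of any half-plane $h\supset B(q_0,r)$ contains $\{a,c\}$ or $\{b,d\}$. So $z\in H(h)$ by Lemma \ref{lem:half} and \eqref{eq:nested}, and $z\in K_r$.
\end{proof}

\begin{lem}\label{lem:helly}
Let $C\subset\Hyp$ be non-empty, closed and convex, and let $z\in Y\cap Y(C)$. Then $z\in Y(B(q,2))$ for some $q$ within distance $1$ of $C$.
\end{lem}
\begin{proof}
Choose a closed ball $B$ that meets $C$, with $z\in Y(B)$. Consider the family consisting of $B$, $C$, and all half-planes $h$ with $z\notin H(h^*)$. Such an $h$ meets $B$ and $C$, since $h^*$ contains neither. Two such half-planes $h,h'$ also meet. Otherwise $h'\subset h^*$, and $z\in H(h')\subset H(h^*)$ by Lemma \ref{lem:polygon}(1) and \eqref{eq:nested}.

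So any three members of the family contain the three sides of a geodesic triangle. Hyperbolic triangles have inradius less than $1$, so the closed $1$-neighborhoods of the three members have a common point. These neighborhoods are convex, and that of $B$ is compact. By Helly's theorem in the Klein model, some point $q$ is within distance $1$ of every member. If a half-plane $h$ contains $B(q,2)$, then $h^*$ is not in the family, so $z\in H(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
By Lemmas \ref{lem:X} and \ref{lem:polygon}(2), each $Y(C)$ is weakly convex. So the increasing union $Y=\bigcup_rK_r$ is weakly convex. It is $\Gamma$-invariant and non-empty. Lemma \ref{lem:helly} with $C=\Hyp$ shows that $Y=\Gamma K_r$ for $r\geq2+\operatorname{diam}S$. Together with Lemma \ref{lem:compact}, this gives (C1).

Set $Y_{ab}=Y\cap H(a,b)$. The first part of (C2) follows from Lemma \ref{lem:polygon}(1) and Proposition \ref{prop:cross}. If $y\in K_r$, then $\gamma_ky\in Y(B(\gamma_kq_0,r))$. When $\gamma_k$ tends to a point of $(a,b)$, these balls eventually lie in the half-plane of $(a,b)$. This gives the second part.

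Finally, a finitely generated subgroup $\Gamma'<\Gamma$ is convex cocompact in $\Hyp$. So it acts cocompactly on a closed convex set $C$, which we may enlarge to contain a ball $B(q_0,r)$ with $K_r\neq\emptyset$. The set $Y'=Y\cap Y(C)$ is non-empty and $\Gamma'$-invariant. It is weakly convex by Lemma \ref{lem:polygon}(2). By Lemma \ref{lem:helly}, $Y'=\Gamma'(K_{r'}\cap Y(C))$ for large $r'$.
\end{proof}

\subsection{The obstruction in higher rank}

We first realize the quadruple of \S\ref{sec:higher} on a closed surface.

\begin{lem}\label{lem:realize}
There are $\gamma_1,\dots,\gamma_4\in\Gamma$, with distinct and cyclically ordered attracting fixed points, such that the following holds. For every real positive quadruple $(F_1,\dots,F_4)$ and every $M>1$, some Hitchin representation sends each $\gamma_k$ to an element $g_k\ell_kg_k^{-1}$, where $g_kP^+=F_k$, $\ell_k\in L^\circ$, and $\alpha_i(\ell_k)\geq M$ for all $i$.
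\end{lem}
\begin{proof}
The surface $S$ covers the surface of genus two. After replacing the $\gamma_k$ by powers, we may assume that $S$ is the double of a pair of pants. We use two results of Fock and Goncharov \cite[\S\S6--7]{FG}.

First, the positive framed representations of an ideally triangulated surface are freely parametrized by a positive configuration of three flags for each triangle and an element of $L^\circ$ for each edge. Reversing an edge applies the opposition involution to its parameter. The monodromy at a puncture, projected to $L^\circ$ by means of its framing flag, is the product of the parameters of the incident edges and of a factor depending only on the triangles. Second, positive representations of pairs of pants with matching loxodromic boundary monodromies can be glued to a Hitchin representation.

Triangulate the pair of pants with two triangles and three edges, each joining two different punctures. Two adjacent triangles in the universal cover form a quadrilateral. Choose the triangle parameters and the parameter of its diagonal so that its flags are $F_1,\dots,F_4$. Each puncture is incident to at least one of the other two edges. Choose their parameters with all $\alpha_i$ very large. Then the three boundary monodromies have arbitrarily large root gaps. Each $F_k$ is the attracting flag of a generator $\gamma_k$ of the stabilizer of the corresponding vertex, and this generator does not depend on the data. Now glue this representation to its mirror image.
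\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nocore}]
Apply Lemma \ref{lem:realize} to the family \eqref{eq:family}, with $M=1/\varepsilon$. All conditions are semialgebraic. So the representation and the elements $g_k,\ell_k$ can be chosen semialgebraically in $\varepsilon$, and they grow at most like a power of $1/\varepsilon$. Taking $\varepsilon=e^{-\lambda_n}$ gives a limit of Hitchin representations. The apartments $\A_{13}$ and $\A_{24}$ are disjoint. Each $\gamma_k$ translates some apartment by a regular vector, towards an interior point $\zeta_k$ of the ultralimit of $F_k$.

Fix $x\in\B$, and set $I_{13}^l=I(\gamma_1^lx,\gamma_3^lx)$ and $I_{24}^l=I(\gamma_2^lx,\gamma_4^lx)$. The points $\gamma_k^lx$, $l\geq0$, stay at bounded distance from a ray to $\zeta_k$. By Lemma \ref{lem:lip}, the sets $I_{13}^l$ and $I_{24}^l$ stay in fixed bounded neighborhoods of $\A_{13}$ and $\A_{24}$. By Lemma \ref{lem:generic}(2), such neighborhoods have bounded intersection.

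We claim that for every bounded set $Z\subset\B$ and all large $l$,
\begin{equation}\label{eq:converge}
I_{13}^l\cap Z\subset\A_{13},\qquad I_{24}^l\cap Z\subset\A_{24}.
\end{equation}
Indeed, the angle at $z$ between $\gamma_k^lx$ and $\zeta_k$ tends to zero, uniformly for $z\in Z$. So for large $l$ the direction from $z$ to $\gamma_k^lx$ is interior to the chamber $(F_k)_z$. If $z\in I_{13}^l$, the directions to $\gamma_1^lx$ and $\gamma_3^lx$ lie in opposite chambers. Hence $(F_1)_z$ and $(F_3)_z$ are opposite, and $z\in\A_{13}$. The second inclusion is proved in the same way.

Suppose that $Y$ is an invariant weakly convex set satisfying (C2), and take $x\in Y$. For large $l$, a weak geodesic in $Y$ from $\gamma_2^lx$ to $\gamma_4^lx$ must meet $\A_{13}$. The meeting points lie in $I_{24}^l\cap\A_{13}$, so they stay in a bounded set. By \eqref{eq:converge} they eventually lie in $\A_{24}$, a contradiction.

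Suppose finally that $f$ is a weakly convex surface, and take $x=f(q_0)$. Join $\gamma_1^lq_0$ to $\gamma_3^lq_0$, and $\gamma_2^lq_0$ to $\gamma_4^lq_0$, by paths that $f$ sends into $I_{13}^l$ and $I_{24}^l$. Extend them by the quasi-geodesic rays
\[
R_k^l=\bigcup_{j\geq l}\gamma_k^j[q_0,\gamma_kq_0].
\]
The two extended paths have linked endpoints in $\partial$, so they meet at a point $q_l$. Their images under $f$ lie in fixed bounded neighborhoods of $\A_{13}$ and $\A_{24}$, so the points $f(q_l)$ stay in a bounded set. The sets $f(R_k^l)$ leave every bounded set as $l\to\infty$. Hence $f(q_l)\in I_{13}^l\cap I_{24}^l$ for large $l$. By \eqref{eq:converge}, $f(q_l)\in\A_{13}\cap\A_{24}$, a contradiction.
\end{proof}

\end{document}
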